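\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\IR}{\mathbb R}
\newcommand{\II}{\mathbb I}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\Ra}{\Rightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[N\"obeling spaces outside the stable range]{A positional characterization of N\"obeling spaces outside the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{N\"obeling space, pseudo-interior, $Z_k$-set, locally finite discs property, negligible set, complement theorem}
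\subjclass[2020]{54F65, 54F45, 57N25, 57N35}

\begin{document}
\begin{abstract}
Let $N^n_k$ be the set of points of $\IR^n$ with at most $k$ rational coordinates. For $n>2k$ this space was characterized by Ageev, Levin and Nag\'orko. We give a positional characterization which also holds for $n\le 2k$: if $2\le k\le n-3$, then a $k$-dense $G_\delta$-subset of $\IR^n$ is homeomorphic to $N^n_k$ if and only if it is $k$-dimensional and has the locally finite $2$-discs property. This is deduced from a uniqueness theorem for certain subsets of topological manifolds, which covers $k=n-2\ge3$ as well and implies that $\sigma Z_k$-sets are negligible. We also construct fake N\"obeling spaces of codimension two. Consequently, for $2\le k\le n-2$, the conditions proposed by Gabai characterize $N^n_k$ among the $k$-dense subsets of $\IR^n$ exactly when $k\ne n-2$.
\end{abstract}
\maketitle

\section{Introduction}

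The aim of this paper is to recognize the N\"obeling spaces
$$N^n_k=\{x\in\IR^n:\mbox{at most $k$ coordinates of $x$ are rational}\}$$
among subsets of $\IR^n$, and to prove that their analogues in manifolds are topologically unique. All spaces are separable and metrizable. Manifolds are topological and, unless stated otherwise, have no boundary. We write $\II=[0,1]$.

The spaces $N^n_k$ are the non-compact counterparts of the Menger cubes $M^n_k$. In codimension one the Menger cubes are recognized by their position in the ambient manifold. This is due to Whyburn \cite{Whyburn} for $n=2$ and to Cannon \cite{Cannon} for $n\ne4$. Banakh and Repov\v s \cite{BR} proved the uniqueness of the corresponding spongy subsets in manifolds of all dimensions.

N\"obeling spaces are well understood in the {\em stable range} $n>2k$. A space $X$ has the {\em locally finite $m$-discs property} if for every open cover $\U$ of $X$ and every sequence of maps $f_i:\II^m\to X$ there are maps $g_i:\II^m\to X$, $\U$-near to $f_i$, whose images form a locally finite family in $X$. Ageev \cite{Ageev}, Levin \cite{Levin} and Nag\'orko \cite{Nagorko} proved the following theorem, which we quote in the form used in \cite{HP} and \cite{Gabai}.

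\begin{theorem}[Ageev, Levin, Nag\'orko]\label{t:ALN}
A $k$-dimensional, $(k-1)$-connected, locally $(k-1)$-connected Polish space with the locally finite $k$-discs property is homeomorphic to $N^{2k+1}_k$.
\end{theorem}

For $n\le2k$ the $k$-discs in $N^n_k$ have essential intersections, so the general position arguments behind this theorem are not available. To our knowledge, no characterization of $N^n_k$ was known in this range. Gabai \cite[Problem 19.1]{Gabai} posed the problem of finding one. He asked whether it suffices for a Polish space to be $k$-dimensional, $(k-1)$-connected, locally $(k-1)$-connected, and to have the locally finite $(n-k-1)$-discs property. Something must tie the space to the number $n$, because $N^{2k+1}_k$ satisfies these conditions and does not embed in $\IR^{2k}$. As in \cite{Whyburn,Cannon,BR}, our additional hypothesis is positional.

\begin{definition}
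A subset $X$ of a manifold $M$ is {\em $k$-dense} if every map $\II^k\to M$ is a uniform limit of maps $\II^k\to X$.
\end{definition}

The set $N^n_k$ is a $k$-dense $G_\delta$-set in $\IR^n$. Our first result shows that, in codimension at least three, only $2$-discs need to be examined.

\begin{theorem}\label{main1}
Let $2\le k\le n-3$. A $k$-dense $G_\delta$-subset $X$ of $\IR^n$ is homeomorphic to $N^n_k$ if and only if $\dim X=k$ and $X$ has the locally finite $2$-discs property.
\end{theorem}

For $n\le 2k$ this will follow from a uniqueness theorem, whose statement uses another topological property.

\begin{definition}\label{d:esc}
A space $X$ has the {\em $q$-escape property} if for every open set $V\subset X$ and every $0\le j\le q$, each perfect map $\IR^j\to X$ with image in $V$ extends to a perfect map $\IR^j\times[0,\infty)\to X$ with image in $V$.

Let $k+2\le n\le 2k$. A subset of an $n$-manifold $M$ is a {\em $k$-N\"obeling set} in $M$ if it is a $k$-dense $G_\delta$-set and has the $(n-k-1)$-escape property.
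\end{definition}

\begin{theorem}\label{main2}
Let $M$ be a manifold of dimension $n\ge5$, and let $k+2\le n\le2k$.
\begin{enumerate}
\item $M$ contains a $k$-N\"obeling set, and $N^n_k$ is a $k$-N\"obeling set in $\IR^n$.
\item Every $k$-dense $G_\delta$-set contained in a $k$-N\"obeling set is a $k$-N\"obeling set.
\item For any $k$-N\"obeling sets $X,Y$ in $M$ and any open cover $\U$ of $M$ there is a homeomorphism $X\to Y$ which is $\U$-near to the inclusion $X\to M$.
\end{enumerate}
\end{theorem}

Unlike spongy sets, two N\"obeling sets need not be ambiently homeomorphic (Remark~\ref{r:amb}). So Theorem~\ref{main2} is not a case of the uniqueness theorems for absorbers in \cite{GS2}.

A closed subset $A$ of a space $X$ is a {\em $Z_k$-set} if the maps $\II^k\to X\setminus A$ are dense among the maps $\II^k\to X$. Theorem~\ref{main2} gives an unstable version of Anderson's negligibility theorem \cite{Anderson}.

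\begin{corollary}\label{c:neg}
Let $n\ge5$ and $k+2\le n\le2k$. If $A$ is a countable union of $Z_k$-sets in $N^n_k$, then for every open cover $\U$ of $N^n_k$ the inclusion $N^n_k\setminus A\to N^n_k$ is $\U$-near to a homeomorphism.
\end{corollary}

In particular, in this range $N^n_k$ is homeomorphic to the universal pseudo-interior $s^n_k$ of Geoghegan and Summerhill \cite{GS2}, which can be realized as a $k$-dense $G_\delta$-set contained in $N^n_k$. For earlier work on these spaces see \cite{CZ} and \cite{DMM}.

In codimension two the escape property cannot be replaced by Gabai's conditions.

\begin{theorem}\label{main3}
For every $n\ge4$ there is an $(n-2)$-dense $G_\delta$-set $X\subset\IR^n$ which has dimension $n-2$ and the locally finite $1$-discs property, but is not homeomorphic to $N^n_{n-2}$.
\end{theorem}

A $k$-dense $G_\delta$-subset of $\IR^n$ is $(k-1)$-connected and locally $(k-1)$-connected. So Theorems~\ref{main1} and \ref{main3} answer Gabai's question for $k$-dense subsets of $\IR^n$ whenever $2\le k\le n-2$. We do not obtain a characterization that makes no reference to an ambient manifold.

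Theorem~\ref{main2} is proved in Section~\ref{s:main2}. Its main ingredient is the absorption theorem of Sections~\ref{s:loc} and \ref{s:glob}, which moves a neighborhood of a N\"obeling set off a given $Z_k$-set while keeping it $k$-dense. This part is in the tradition of the complement theorems of Chapman \cite{Chapman} and of Geoghegan and Summerhill \cite{GS1}. Theorem~\ref{main1} is proved in Section~\ref{s:main1} with the help of Sections~\ref{s:esc} and \ref{s:hur}. Theorem~\ref{main3} is proved in Section~\ref{s:fake}.

\section{Moving $Z_k$-sets along homotopies}\label{s:move}

Throughout the paper $n,k,q$ are positive integers with
$$k+q+1=n.$$
Thus $n\le 2k$ means $q<k$, or equivalently $2q+2\le n$. We abbreviate ``$k$-N\"obeling'' to ``N\"obeling''. Polyhedra are locally compact, and $O_\e(A)$ denotes the open $\e$-neighborhood of a set $A$.

We use the following standard facts; see \cite{Tor} and \cite{GS2}. Being a $Z_k$-set in an $n$-manifold $M$ is a local property of a closed set, and such a set has dimension at most $q$. A $G_\delta$-set $X\subset M$ is $k$-dense if and only if $M\setminus X$ is a countable union of $Z_k$-sets, and then every closed set missing $X$ is a $Z_k$-set. In this case every map $f:K\to M$ of a polyhedron of dimension $\le k$ can be approximated by a map into $X$, with error less than any given continuous function $K\to(0,\infty)$. The approximation can be taken to agree with $f$ on a closed set that $f$ already sends to $X$.

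We also need two known results about embeddings. The first is \v Stan'ko's theorem on the embedding dimension of $1$-LCC compacta \cite{St1,St2} (see also \cite[\S3.4]{DV}), applied to a $Z_k$-set.

\begin{theorem}[\v Stan'ko]\label{t:stanko}
Let $n\ge5$, $k\ge2$, and let $D$ be a compact $Z_k$-set in $\IR^n$. For every $\e>0$ there are a compact polyhedron $K\subset O_\e(D)$ of dimension $\le q$ and a map $r:D\to K$ which is a uniform limit of restrictions of homeomorphisms of $\IR^n$ that are supported in $O_\e(D)$ and $\e$-near to the identity.
\end{theorem}

The second is the unknotting of polyhedra in the trivial range \cite{BK}, \cite[\S4.1]{DV}.

\begin{theorem}\label{t:unknot}
Let $2q+2\le n$ and let $K\subset\IR^n$ be a compact polyhedron of dimension $\le q$. Let $H:K\times\II\to\IR^n$ be a homotopy starting at the inclusion, whose non-constant tracks lie in a compact subset of an open set $\Omega$. Then $H_1$ is a uniform limit of restrictions of homeomorphisms with compact support in $\Omega$.
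\end{theorem}

We use them in the following combination.

\begin{lemma}\label{l:move}
Let $n\ge5$, $q<k$, and let $E$ be a $Z_k$-set in an open set $\Omega\subset\IR^n$. Let $H:E\times\II\to\Omega$ be a homotopy which starts at the inclusion and is stationary outside a compact subset of $E$. Then for every open set $\Omega'\supset H_1(E)$ there is a homeomorphism $g$ with compact support in $\Omega$ such that the segment $[g(x),H_1(x)]$ lies in $\Omega'$ for all $x\in E$.
\end{lemma}

\begin{proof}
Choose bounded open sets with $\bar\Omega_1\subset\Omega_2\subset\bar\Omega_2\subset\Omega$ such that the non-constant tracks lie in a compact subset of $\Omega_1$. Put $D=E\cap\bar\Omega_2$. Extend $H|D\times\II$ to a homotopy of a compact neighborhood $V\subset\Omega$ of $D$, starting at the inclusion, whose non-constant tracks still lie in a compact subset of $\Omega_1$.

For a small $\e$ take $K\subset V$ and $r$ from Theorem~\ref{t:stanko}. Theorem~\ref{t:unknot} gives a homeomorphism $g_1$, supported in $\Omega_1$, with $g_1|K$ $\e$-near to $H_1|K$. Then choose a homeomorphism $g_2$ as in Theorem~\ref{t:stanko} with $g_1g_2|D$ $\e$-near to $g_1r$. Put $g=g_1g_2$. On $D$ this map is $2\e$-near to $H_1r$. For $x\in E\setminus D$ we have $g_2(x)\notin\Omega_1$, so $g(x)=g_2(x)$ is $\e$-near to $x=H_1(x)$.

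Hence $g|E$ tends uniformly to $H_1$ as $\e\to0$. Both maps are the identity off the fixed compact set $V\cup\bar\Omega_1$, so $g$ is as required when $\e$ is small.
\end{proof}

\section{The escape property}\label{s:esc}

In this section we restate Definition~\ref{d:esc} in terms of the ambient manifold. The {\em limit set} of a map $f:Y\to M$ defined on a locally compact space is
$$\Lim f=\bigcap\{\overline{f(Y\setminus K)}:K\subset Y\mbox{ is compact}\}.$$
Fix a set $X\subset M$. A map $f:Y\to X$ is perfect if and only if $X\cap\Lim f=\emptyset$. We call $f:Y\to M$ an {\em escape in} an open set $\Omega$ if $\overline{f(Y)}$ is a compact subset of $\Omega$ and $X\cap\Lim f=\emptyset$. The image of an escape need not lie in $X$.

\begin{proposition}\label{p:esc}
For a $k$-dense $G_\delta$-set $X$ in an $n$-manifold $(M,d)$ the following conditions are equivalent:
\begin{enumerate}
\item for every open $\Omega\subset M$ and $j\le q$, each escape $\IR^j\to\Omega$ in $\Omega$ extends to an escape $\IR^j\times[0,\infty)\to\Omega$ in $\Omega$;
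\item each point of $M$ has a neighborhood $U$ such that this extension property holds for all open sets $\Omega\subset U$ homeomorphic to $\IR^n$;
\item for every polyhedron $W$ of dimension $\le q$ and all maps $f:W\to M$ and $\e:W\to(0,\infty)$ there is a map $w:W\times[0,\infty)\to M$ such that $w_0=f$, $d(w_t(x),f(x))<\e(x)$ for all $x,t$, and $w|K\times[0,\infty)$ is an escape in $M$ for every compact $K\subset W$.
\end{enumerate}
If $q<k$, then these conditions hold if and only if $X$ has the $q$-escape property.
\end{proposition}

\begin{proof}
The implication $(1)\Ra(2)$ is trivial.

$(2)\Ra(3)$. By the usual star-refinement argument, $W$ has a triangulation whose simplices $\sigma$ can be assigned sets $\Omega_\sigma\supset f(\sigma)$ as in (2), of diameter less than $\min\e(\sigma)$, with $\Omega_\tau\subset\Omega_\sigma$ for each face $\tau$ of $\sigma$. For a $j$-simplex $\sigma$ the pair
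$$\big(\sigma\times[0,\infty),\ \sigma\times\{0\}\cup\partial\sigma\times[0,\infty)\big)$$
is homeomorphic to $(\IR^j\times[0,\infty),\IR^j)$. So we can define $w$ by induction on $j$, making its restriction to $\sigma\times[0,\infty)$ an escape in $\Omega_\sigma$.

$(3)\Ra(1)$. Apply (3) to an escape $f:\IR^j\to\Omega$ and a small function $\e$ that tends to zero at infinity. Consider a sequence $(x_i,t_i)\to\infty$. If the $x_i$ are bounded, then $w(x_i,t_i)$ has no limit point in $X$. If $x_i\to\infty$, then its limit points lie in $\Lim f$. So $w$ is an escape in $\Omega$.

Now let $q<k$. Assume (3), and let $f:\IR^j\to X$ be a perfect map with image in $X\cap\Omega$, where $\Omega\subset M$ is open. The preceding argument gives an extension $w:\IR^j\times[0,\infty)\to\Omega$ with $X\cap\Lim w=\emptyset$. As $j+1\le k$, we can push $w$ into $X\cap\Omega$, keeping $f$ fixed, with error tending to zero at infinity. The result is a perfect extension of $f$.

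Conversely, assume that $X$ has the $q$-escape property, and let $f:\IR^j\to\Omega$ be an escape in $\Omega$. Choose an open set $\Omega'\supset\overline{f(\IR^j)}$ with compact closure in $\Omega$. Deform $f$ in $\Omega'$ to a map $f'$ into $X$, by a homotopy whose tracks have diameters tending to zero at infinity. Then $f':\IR^j\to X$ is perfect. This homotopy, followed by a perfect extension of $f'$ with image in $X\cap\Omega'$, is the escape required in (1).
\end{proof}

\begin{lemma}\label{l:model}
The set $N^n_k\subset\IR^n$ satisfies conditions $(1)$--$(3)$ of Proposition~\ref{p:esc}.
\end{lemma}

\begin{proof}
The complement $F=\IR^n\setminus N^n_k$ is a countable union of $q$-planes, so $N^n_k$ is a $k$-dense $G_\delta$-set. The set $F$ contains the $q$-skeleton of every rational grid subdivision of a rational box, and this skeleton is $(q-1)$-connected. Let $f$ and $\e$ be as in (3). Assign small nested rational boxes to the simplices of $W$ as above. Induction on skeleta gives a map $f':W\to F$ that is $\e$-near to $f$. Put $w_t=e^{-t}f+(1-e^{-t})f'$.
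\end{proof}

\begin{corollary}\label{c:basic}
Let $q<k$. Statements $(1)$ and $(2)$ of Theorem~\ref{main2} hold, and the intersection of a N\"obeling set with an open set $U$ is a N\"obeling set in $U$.
\end{corollary}

\begin{proof}
Condition (3) of Proposition~\ref{p:esc} passes to smaller sets $X$, and condition (1) passes to open submanifolds. To find a N\"obeling set in $M$, cover $M$ by countably many charts and delete the copy of $\IR^n\setminus N^n_k$ in each of them. What remains is a $k$-dense $G_\delta$-set. By Lemma~\ref{l:model} it satisfies (3), and hence (1), in every one of these charts. So it satisfies (2) in $M$.
\end{proof}

\begin{lemma}\label{l:discs}
A $k$-dense $G_\delta$-set $X\subset\IR^n$ satisfying conditions $(1)$--$(3)$ of Proposition~\ref{p:esc} has the locally finite $m$-discs property for every $m\le\min\{k,q\}$.
\end{lemma}

\begin{proof}
A given open cover of $X$ is the trace of an open cover of an open set $U\supset X$. Let $W$ be the $m$-skeleton of a fine triangulation of $U$. Apply (3) to the inclusion of $W$, with $\e$ so small that the sets $w(\sigma\times[0,\infty))$ form a locally finite family in $U$. Then every point of $X$ has a neighborhood missing $w_t(W)$ for all large $t$. Given maps $f_i:\II^m\to X$, approximate $f_i$ by a map $f_i'$ into $W$, and push $w_if_i'$ into $X$ by a small move of size less than $1/i$. The resulting maps have a locally finite family of images.
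\end{proof}

\section{Constructing escapes from the dimension and the $2$-discs}\label{s:hur}

In this section we show that in codimension at least three the conditions of Proposition~\ref{p:esc} follow from those of Theorem~\ref{main1}. The $2$-discs kill fundamental groups at infinity, and the bound on dimension kills homology. For boundary sets of the Hilbert cube, studied by Curtis \cite{Curtis}, Bowers \cite{Bowers} combined a condition on $2$-discs with a homological one in a similar way. Claim~\ref{cl:hur} below is a version of the eventual Hurewicz theorem; cf.\ \cite{Ferry}.

\begin{theorem}\label{t:hur}
Let $k,q\ge2$ and let $X$ be a $k$-dense $G_\delta$-set in an $n$-manifold $M$. If $\dim X\le k$ and $X$ has the locally finite $2$-discs property, then $X$ satisfies conditions $(1)$--$(3)$ of Proposition~\ref{p:esc}.
\end{theorem}

\begin{proof}
We verify condition (2). Fix an open set $\Omega\subset M$ homeomorphic to $\IR^n$ and identify it with $\IR^n=S^n\setminus\{\infty\}$. Let $\C$ be the family of non-empty compact subsets of $\Omega\setminus X$. It is non-empty because $\dim X<n$.

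For sets $C\subset C'$ in $\C$ write $C\prec_mC'$ if every neighborhood $N'$ of $C'$ contains a neighborhood $N$ of $C$ such that the inclusion $N\to N'$ factors, up to homotopy, through an $m$-connected CW-complex.

\begin{claim}\label{cl:pi1}
For every $C\in\C$ there is $C'\in\C$ with $C\prec_1C'$.
\end{claim}

\begin{proof}
Let $G$ be a bounded open ball containing $O_1(C)$. For $t=1,2,\dots$ let $N_t\subset O_{1/t}(C)$ be a compact PL manifold with boundary that is a neighborhood of $C$. Since $X$ is $2$-dense, there is a finite family $\F_t$ of singular discs in $X\cap G$ consisting of
\begin{itemize}
\item discs bounded by loops in $N_t$ that normally generate the fundamental groups of all components of $N_t$, and
\item paths, regarded as degenerate discs, joining any two components of $N_t$.
\end{itemize}
Approximate the discs of $\bigcup_t\F_t$ by discs forming a locally finite family in $X$, moving each point $x\in X\cap G$ less than $\min\{1,\dist(x,C)\}$. Let $C'$ be the union of $C$ and the set of points at which the new family is not locally finite. Then $C'\in\C$.

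Let $N'$ be a neighborhood of $C'$. For large $t$ it contains $O_{2/t}(C)$ and the approximations of all discs of $\F_t$. The old boundary loops and end-points are joined to the new ones by linear homotopies in $O_{2/t}(C)$. So the inclusion $N_t\to N'$ extends over the union of $N_t$ with the cone on its $1$-skeleton, which is $1$-connected.
\end{proof}

\begin{claim}\label{cl:hom}
For every $C\in\C$ there are a set $C'\in\C$ containing $C$, and decreasing neighborhood bases $(N_t)$ of $C$ and $(N'_t)$ of $C'$ with $N_t\subset N_t'$, such that
\begin{enumerate}
\item[(a)] $H_i(N_t)\to H_i(N'_t)$ is zero for $0<i<q$;
\item[(b)] for any classes $s_t\in H_q(N_t)$ there are classes $x_t\in H_q(N'_t)$ with $x_t-x_{t+1}=s_t$ in $H_q(N'_t)$ for all $t$.
\end{enumerate}
\end{claim}

\begin{proof}
The subset $Y=(X\cap\Omega)\cup\{\infty\}$ of $V=S^n\setminus C$ has dimension at most $k$. Take a fine open cover of $Y$ of multiplicity at most $k+1$ and extend it to a family of open subsets of $V$ with the same nerve. This gives an open set $V'$ with $Y\subset V'\subset V$ such that the inclusion $V'\to V$ factors, up to homotopy, through a simplicial complex $P$ of dimension at most $k$. Put $C'=S^n\setminus V'$.

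Choose increasing exhaustions of $V'$ and $V$ by compact polyhedra $K'_t\subset K_t$ containing $\infty$, and increasing finite subcomplexes $P_t\subset P$, so that the factorization restricts to factorizations $K'_t\to P_t\to K_t$. Put $N_t=S^n\setminus K_t$ and $N'_t=S^n\setminus K'_t$. By Alexander duality, for $0<i\le q$ the map $H_i(N_t)\to H_i(N'_t)$ factors through $H^{n-1-i}(P_t)$, compatibly in $t$. For $i<q$ this group is zero, which proves (a).

Let $p_t\in H^k(P_t)$ be the image of $s_t$. The restrictions $H^k(P_{t+1})\to H^k(P_t)$ are onto, since $\dim P\le k$. So we can choose inductively $y_t\in H^k(P_t)$ such that $y_{t+1}$ restricts to $y_t-p_t$. The images $x_t$ of the $y_t$ satisfy (b).
\end{proof}

\begin{claim}\label{cl:hur}
For every $C\in\C$ and $1\le m<q$ there is $C'\in\C$ with $C\prec_mC'$.
\end{claim}

\begin{proof}
The case $m=1$ is Claim~\ref{cl:pi1}. For $m\ge2$ choose by induction $C\prec_{m-1}C_1\subset C_2\prec_{m-1}C'$, with the middle inclusion given by Claim~\ref{cl:hom}. For a neighborhood $N'$ of $C'$ we get a factorization
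$$N\to Y_1\to U_1\to U_2\to Y_2\to N'$$
of an inclusion. Here $N,U_1,U_2$ are neighborhoods of $C,C_1,C_2$, the complexes $Y_1,Y_2$ are $(m-1)$-connected, and $U_1\to U_2$ is zero on $H_m$. By the Hurewicz theorem, $Y_1\to Y_2$ is zero on $\pi_m$. So it extends over the $m$-connected complex obtained from $Y_1$ by attaching $(m+1)$-cells.
\end{proof}

Now let $f:\IR^j\to\Omega$ be an escape in $\Omega$, where $j\le q$. If $j=0$, extend $f$ by a ray converging to a point of $\Omega\setminus X$. For $j\ge1$ choose
$$\Lim f=C_0\prec_{q-1}C_1\subset C_2\prec_{q-1}C_3\prec_{q-1}C_4,$$
where $C_1\subset C_2$ and the bases $(N_t)$, $(N'_t)$ come from Claim~\ref{cl:hom}. We say that a sequence of maps {\em tends to} a set if each neighborhood of the set contains almost all of their images.

Choose radii $r_t\uparrow\infty$ so large that $f(\{|x|\ge r_t\})$ lies in a neighborhood of $C_0$ whose inclusion into $N_t$ factors through a $(q-1)$-connected complex. Then the restriction of $f$ to the sphere $|x|=r_t$ extends to a map $D_t$ into $N_t$ of the hemisphere of radius $r_t$ in $\IR^j\times[0,\infty)$. The region between two consecutive hemispheres is a $(j+1)$-ball. On its boundary, $D_t$, $f$ and $D_{t+1}$ define a singular $j$-sphere $\Sigma_t$ in $N_t$. It suffices to fill the spheres $\Sigma_t$ by balls that tend to $C_4$, since the first half-ball can be filled arbitrarily in $\Omega$. If $j<q$, this is possible because $C_3\prec_{q-1}C_4$.

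If $j=q$, we first correct the maps $D_t$. Take the classes $x_t$ given by Claim~\ref{cl:hom}(b) for $s_t=[\Sigma_t]$. There is a non-increasing neighborhood base $(N''_t)$ of $C_3$ such that each inclusion $N'_t\to N''_t$ factors through a $(q-1)$-connected complex; finitely many $N''_t$ may equal $\Omega$. By the Hurewicz theorem, the image of $x_t$ is represented by a singular sphere in the component of $N''_t$ containing $D_t$. Add this sphere to $D_t$, with the appropriate sign, without changing $D_t$ on its boundary. The new $\Sigma_t$ has the class $s_t-x_t+x_{t+1}=0$ in $H_q(N''_t)$. Since $C_3\prec_{q-1}C_4$, the Hurewicz theorem now provides fillings that tend to $C_4$.
\end{proof}

\section{Absorbing compact $Z_k$-sets}\label{s:loc}

In this section and the next two we assume that $n\ge5$ and $q<k$. The following theorem is the main step of the paper. Its essential point is that the image of $h$ is $k$-dense, so that the theorem can be applied again to the complement of that image.

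\begin{theorem}\label{t:loc}
Let $X$ be a N\"obeling set in $\IR^n$ and $G\subset\IR^n$ a bounded open set. Let $A\subset\bar G\setminus X$ be compact and let $D\subset G$ be a compact $Z_k$-set. Then there are a compact set $C$ with $A\subset C\subset\bar G\setminus X$ and an open embedding
$$h:\IR^n\setminus C\to\IR^n\setminus(A\cup D)$$
which is the identity outside $G$ and has $k$-dense image in $\IR^n$.
\end{theorem}

\begin{proof}
We may assume that $D\ne\emptyset$. Let $G'\subset G$ be a compact PL manifold with boundary that is a neighborhood of $D$. By Proposition~\ref{p:esc}(1) with $j=0$, the complement of $X$ is dense. So after adding finitely many points to $A$ we may assume that $A$ meets every component of $G'$. Put
$$O=G\setminus A,\qquad E=D\setminus A.$$
A map of a locally compact space into $O$ is {\em admissible} if its limit set lies in $A$, that is, if its distance from $A$ tends to zero at infinity. This term applies also to homotopies.

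A {\em tail} is a PL map $w:W\times[0,\infty)\to O$, where $W$ is a polyhedron of dimension $\le q$ without compact components, such that
\begin{itemize}
\item[(T1)] $w|K\times[0,\infty)$ is an escape in $O$ for every compact $K\subset W$;
\item[(T2)] $\sup_t\dist(w_t(x),A)\to0$ as $x\to\infty$ in $W$.
\end{itemize}
Then $\Lim w$ is a compact subset of $\bar G\setminus X$. A {\em stage} is a quadruple $(\varphi,C,N,w)$ such that
\begin{itemize}
\item[(S1)] $\varphi$ is a homeomorphism of $\IR^n$ with compact support in $O$;
\item[(S2)] $C$ is compact, $A\subset C\subset\bar G\setminus X$, and $N$ is an open neighborhood of $C$;
\item[(S3)] $w:W\times[0,\infty)\to O$ is a tail with image in $N$ and $\Lim w\subset C$;
\item[(S4)] $\varphi|E$ is admissibly homotopic in $N\cap O$ to $w_0f$ for some map $f:E\to W$.
\end{itemize}
The map $f$ in (S4) is proper, because $w_0f$ is admissible. By (T2), the homotopy $w_tf$, $0\le t\le\tau$, is admissible for every $\tau$. So we still have a stage after replacing $w$ by its {\em shift} $(x,t)\mapsto w(x,t+\tau)$. For large $\tau$ the image of the shift lies in any given neighborhood of $C$.

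\begin{claim}\label{cl:start}
There is a stage.
\end{claim}

\begin{proof}
Triangulate $G'\setminus A$ so that the diameter of each simplex is less than its distance from $A$, and let $W$ be the $q$-skeleton. It has no compact components, as $q\ge1$ and $A$ meets every component of $G'$. Apply Proposition~\ref{p:esc}(3) to the inclusion of $W$ and the function $\frac12\dist(x,\IR^n\setminus O)$. A sufficiently close PL approximation of the result is a tail $w$ for which $w_0$ is the inclusion. Since $\dim E\le q$, the set $E$ can be deformed into $W$ with each point staying in its simplex. So $(\id,A\cup\Lim w,\IR^n,w)$ is a stage.
\end{proof}

\begin{claim}\label{cl:step}
For every stage $(\varphi,C,N,w)$, every map $p:\II^k\to\IR^n$ and every $\delta>0$ there are a stage $(\varphi',C',N',w')$ and a map $p'$, $\delta$-near to $p$, such that
\begin{enumerate}
\item[(a)] $C\subset C'\subset C\cup O_\delta(A)$;
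\item[(b)] $\overline{N'}\subset N\cap O_\delta(C')$;
\item[(c)] $\varphi'\varphi^{-1}$ is supported in $N$;
\item[(d)] $\varphi'p'(\II^k)\cap\overline{N'}=\emptyset$.
\end{enumerate}
\end{claim}

\begin{proof}
Put $\Omega=N\cap O$. As $\varphi(D)\cup C$ is a $Z_k$-set, we can choose $p'$ so that $\varphi p'$ is PL and the polyhedron $P=\varphi p'(\II^k)$ misses $\varphi(D)\cup C$. After a shift of $w$, the compact set
$$T=C\cup w(W\times[0,\infty))$$
misses $P$. The homotopy in (S4) may still meet $P$. We shall cut out the intersections, carry the resulting spheres close to $A$, and add them to the tail.
\smallskip

{\em Step 1: cutting the homotopy.} Regard $f$ and the homotopy $H$ of (S4) as defined on $\varphi(E)$. Extend them over a neighborhood of $\varphi(E)$ so that $H_0$ is the inclusion and $H_1=w_0f$. On a sufficiently small closed polyhedral neighborhood of $\varphi(E)$ in $\Omega\setminus P$, the extended homotopy lies in $\Omega$ and is admissible. The set $\varphi(E)$ deforms within simplices into the $q$-skeleton $K$ of that neighborhood. We therefore consider $H:K\times\II\to\Omega$.

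The set $H^{-1}(P)$ is compact and misses $K\times\{0,1\}$. As $(q+1)+k=n$, general position makes it a finite set of points, each interior to a cell $\sigma\times\II$ with $\dim\sigma=q$. We may also assume that these points have small disc neighborhoods $\Delta_1,\dots,\Delta_m$ which $H$ maps by PL homeomorphisms onto disjoint $(q+1)$-discs $B_1,\dots,B_m$ in $\Omega\setminus T$.

Join each $\partial\Delta_s$ to $K\times\{1\}$ inside its cell by an arc $\alpha_s$, so that the complement of the interiors of the $\Delta_s$ in $K\times\II$ deformation retracts, cell by cell, onto
$$K\times\{1\}\cup\textstyle\bigcup_s(\alpha_s\cup\partial\Delta_s).$$
Let $W'$ be obtained from $W$ by attaching $m$ copies $L_1,\dots,L_m$ of a $q$-sphere with an arc, each by the free end of its arc. Composing the deformation with $H$, we see that $\varphi|E$ is admissibly homotopic in $\Omega\setminus P$ to a map $uf'$. Here $f':E\to W'$, and $u:W'\to\Omega\setminus P$ extends $w_0$, sends the sphere of $L_s$ onto $\partial B_s$, and sends the arc of $L_s$ to a path $\beta_s$.

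This conclusion is not affected if we deform $\beta_s$ in $\Omega\setminus P$ with its ends fixed. Nor is it affected if we slide the attaching point of $L_s$ along a path in $W$, prolonging $\beta_s$ by the image of that path. Since $W$ has no compact components, (T2) lets us choose the attaching points $a_s$ so that the points $w_0(a_s)$ are distinct and
\begin{equation}\label{eq:ray}
w(\{a_s\}\times[0,\infty))\subset O_{\delta/2}(A).
\end{equation}

{\em Step 2: carrying the spheres close to $A$.} The set $T$ is the union of the $Z_k$-set $C$ and countably many simplices of dimension at most $q+1\le n-2$. So it is a $Z_1$-set. By general position we may assume that $\beta_s$ is a PL arc consisting of a short initial segment $\beta'_s\subset O_\delta(A)$ and an arc missing $T$. We may also assume that $\beta_s$ meets $B_s$ only in its end-point and that the polyhedra $\beta_s\cup B_s$ are disjoint.

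Each $\beta_s\cup B_s$ collapses onto $\beta'_s$. Hence there is a PL homeomorphism $g$, with compact support in $\Omega\setminus T$, which fixes the segments $\beta'_s$ and sends every $\beta_s\cup B_s$ into $O_\delta(A)$. As $g$ is the identity on $T$, we have $gw=w$ and $g(P)\cap T=\emptyset$. The map $g\varphi|E$ is admissibly homotopic to $guf'$ in $\Omega\setminus g(P)$, and $gu$ sends each $L_s$ into the open set
$$\Omega_1=(\Omega\setminus g(P))\cap O_\delta(A).$$

{\em Step 3: extending the tail.} By (T1) and (\ref{eq:ray}), $w|\{a_s\}\times[0,\infty)$ is an escape in $\Omega_1$. Apply Proposition~\ref{p:esc}(1) to the simplices of $L_s$ one at a time. This extends that ray and the map $gu|L_s$ to an escape $L_s\times[0,\infty)\to\Omega_1$ in $\Omega_1$, which we may take to be PL. We obtain a tail $w':W'\times[0,\infty)\to\Omega\setminus g(P)$ that extends $w$ and has $w'_0=gu$.

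The set $C'=C\cup\Lim w'$ satisfies (a) and lies in $N\setminus g(P)$. Choose an open neighborhood $N'$ of $C'$ that satisfies (b) and has $\overline{N'}\cap g(P)=\emptyset$. Replace $w'$ by a shift with image in $N'$.
\smallskip

{\em Step 4: moving $E$ into $N'$.} We have an admissible homotopy $H':E\times\II\to\Omega\setminus g(P)$ from $g\varphi|E$ to $w'_0f'$. The points of $E$ whose tracks leave $N'$ form a compact set. Let $\lambda:E\to\II$ have compact support and equal $1$ on this set, and put $e(x)=H'(x,\lambda(x))$. Then $e$ is admissibly homotopic to $w'_0f'$ in $N'\cap O$.

Apply Lemma~\ref{l:move} to the set $g\varphi(E)$ and the homotopy $H'(x,\lambda(x)t)$. It gives a homeomorphism $g'$, with compact support in $\Omega\setminus g(P)$, such that the linear homotopy from $g'g\varphi|E$ to $e$ lies in $N'\cap O$. This homotopy is stationary off a compact set, so it is admissible. Put $\varphi'=g'g\varphi$. Then $(\varphi',C',N',w')$ is a stage satisfying (c). Since $\varphi'p'(\II^k)=g(P)$, it also satisfies (d).
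\end{proof}

Choose a dense sequence $(p_i)_{i\ge0}$ of maps $\II^k\to\IR^n$. Start with the stage of Claim~\ref{cl:start} and apply Claim~\ref{cl:step} repeatedly, with $p=p_i$ and $\delta=2^{-i}$. We get stages $(\varphi_i,C_i,N_i,w^i)$ and a dense sequence of maps $p_i'$.

By (a), the set $C=\bigcup_iC_i$ is compact, and $A\subset C\subset\bar G\setminus X$. By (b), $\bigcap_i\overline{N_i}=C$. By (c), the maps $\varphi_j^{-1}$ with $j\ge i$ agree off $N_i$. Therefore the formula
$$h(x)=\varphi_i^{-1}(x)\quad\mbox{for }x\notin\overline{N_i}$$
defines an open embedding of $\IR^n\setminus C$, equal to the identity outside $G$. Its image misses $A\cup D$, because $\varphi_i(A\cup D)\subset N_i$ for all $i$. By (d), the image contains every $p'_i(\II^k)$, so it is $k$-dense.
\end{proof}

\section{Absorbing $Z_k$-sets in manifolds}\label{s:glob}

We now remove the compactness assumption and add control on the size of the embedding. We shall repeatedly use the fact that an open embedding with $k$-dense image sends $k$-dense sets to $k$-dense sets. Since the escape property is topological, such an embedding sends N\"obeling sets to N\"obeling sets.

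\begin{theorem}\label{t:glob}
Let $X$ be a N\"obeling set and $D$ a $Z_k$-set in an $n$-manifold $(M,d)$. For every $\e>0$ there are an open set $U\supset X$ and an open embedding $h:U\to M\setminus D$ which is $\e$-near to the inclusion and has $k$-dense image in $M$.
\end{theorem}

\begin{proof}
By Ostrand's theorem \cite{Ostrand}, $M$ is covered by $n+1$ discrete families $\mathcal G_0,\dots,\mathcal G_n$ of open sets $G$, each of diameter less than $\e/(n+1)$ and with compact closure in a chart. Write $D$ as a union of compact sets $D_G\subset G$.

We construct open embeddings $h_m:U_m\to M$ with $k$-dense images, where $X\subset U_m$, starting with $h_0=\id_M$. Given $h_m$, put $A_m=M\setminus h_m(U_m)$. This closed set misses the N\"obeling set $h_m(X)$. For each $G\in\mathcal G_m$ apply Theorem~\ref{t:loc}, in a chart containing $\bar G$, to the trace of $h_m(X)$ and the sets $A_m\cap\bar G$ and $D_G$. We get a compact set $C_G$ and an embedding $h_G$.

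As $\mathcal G_m$ is discrete, the maps $h_G$ combine with the identity to an open embedding $g$ of $M\setminus\bigcup_GC_G$ with $k$-dense image. Let $h_{m+1}=gh_m$, defined on $U_{m+1}=h_m^{-1}(M\setminus\bigcup_GC_G)$. Its image is $k$-dense and misses $A_m$ and all $D_G$ with $G\in\mathcal G_m$. Since $g$ moves points only within the sets $G$, the embedding $h=h_{n+1}$ is as required.
\end{proof}

\section{Proof of Theorem~\ref{main2}}\label{s:main2}

Statements (1) and (2) were proved in Corollary~\ref{c:basic}. To prove (3), write $X=\bigcap_{i\ge0}X_i$ and $Y=\bigcap_{i\ge0}Y_i$ with open sets $X_i,Y_i$. Choose a complete metric $d_0=\rho_0$ on $M$ whose closed balls of radius $4$ refine $\U$. Put $U_0=V_0=M$ and $a_0=\id$.

We construct open sets $U_i\supset X$ and $V_i\supset Y$, complete metrics $d_i$ on $U_i$ and $\rho_i$ on $V_i$, and open embeddings
$$a_i:U_i\to V_i,\qquad b_i:V_{i+1}\to U_i$$
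with $k$-dense images, such that
\begin{enumerate}
\item[(i)] $U_{i+1}\subset U_i\cap X_i$, $V_{i+1}\subset V_i\cap Y_i$, $d_{i+1}\ge d_i$ and $\rho_{i+1}\ge\rho_i$;
\item[(ii)] $a_i:(U_i,d_i)\to(V_i,\rho_i)$ and $b_i:(V_{i+1},\rho_{i+1})\to(U_i,d_i)$ are $1$-Lipschitz;
\item[(iii)] $\rho_i(a_ib_i,\id)\le2^{-i}$ and $d_i(b_ia_{i+1},\id)\le2^{-i}$.
\end{enumerate}
Suppose that $a_i$, $d_i$ and $\rho_i$ are given. Apply Theorem~\ref{t:glob} in $(V_i,\rho_i)$ to $Y$ and the $Z_k$-set $V_i\setminus a_i(U_i)$. We get an open embedding $h:V_{i+1}\to a_i(U_i)$ with $k$-dense image, $2^{-i}$-near to the inclusion. We may shrink $V_{i+1}$ so that it lies in $Y_i$. Put $b_i=a_i^{-1}h$. Let $\rho_{i+1}$ be the sum of $\rho_i$, the pull-back of $d_i$ under $b_i$, and any complete metric on $V_{i+1}$. The same construction in $(U_i,d_i)$, applied to $X$ and $U_i\setminus b_i(V_{i+1})$, gives $U_{i+1}$, $a_{i+1}$ and $d_{i+1}$.

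For $x\in X$, conditions (ii) and (iii) give
$$\rho_i(a_{i+1}x,a_ix)\le\rho_i(a_{i+1}x,a_ib_ia_{i+1}x)+d_i(b_ia_{i+1}x,x)\le2^{1-i}.$$
By (i), the maps $a_j|X$, $j\ge i$, converge uniformly in each complete space $(V_i,\rho_i)$. Their limit is a continuous map $a:X\to\bigcap_iV_i=Y$ with $\rho_i(a,a_i)\le2^{2-i}$. In particular, $a$ is $\U$-near to the inclusion. In the same way the maps $b_j|Y$ converge to a continuous map $b:Y\to X$ with $d_i(b,b_i)\le2^{2-i}$. Finally, for $x\in X$ and $y\in Y$,
$$d_i(b_iax,x)\le\rho_{i+1}(ax,a_{i+1}x)+2^{-i},\qquad\rho_i(a_iby,y)\le d_i(by,b_iy)+2^{-i}.$$
Both right-hand sides tend to zero. Hence $ba=\id_X$ and $ab=\id_Y$. This proves Theorem~\ref{main2}.

\begin{proof}[Proof of Corollary~\ref{c:neg}]
Extend $\U$ to an open cover of an open set $M\subset\IR^n$ containing $N^n_k$. By the Baire theorem, $N^n_k\setminus A$ is a $k$-dense $G_\delta$-set in $M$. Now apply Theorem~\ref{main2} in $M$.
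\end{proof}

\begin{remark}\label{r:amb}
The homeomorphism in Theorem~\ref{main2}(3) cannot always be ambient. Embed the universal $q$-dimensional Menger compactum $\mu$ in $\IR^n$ as a $Z_k$-set. Then $N^n_k\setminus\mu$ is a N\"obeling set whose complement contains $\mu$. No non-empty open subset of $\mu$ embeds in $\IR^q$. By the Baire theorem, the complement of $N^n_k$ contains no copy of $\mu$.
\end{remark}

\section{Proof of Theorem~\ref{main1}}\label{s:main1}

Here $k,q\ge2$. The space $N^n_k$ is $k$-dimensional, and it has the locally finite $2$-discs property by Lemmas~\ref{l:model} and \ref{l:discs}. This proves the ``only if'' part.

Conversely, let $X\subset\IR^n$ be a $k$-dense $G_\delta$-set of dimension $k$ with the locally finite $2$-discs property. By Theorem~\ref{t:hur}, it satisfies the conditions of Proposition~\ref{p:esc}.

If $q<k$, then $X$ is a N\"obeling set, and it is homeomorphic to $N^n_k$ by Theorem~\ref{main2}.

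If $q\ge k$, then $X$ and $N^n_k$ have the locally finite $k$-discs property by Lemma~\ref{l:discs}. Being $k$-dense in $\IR^n$, they are $(k-1)$-connected and locally $(k-1)$-connected. By Theorem~\ref{t:ALN}, both are homeomorphic to $N^{2k+1}_k$. This completes the proof.

\begin{remark}
The condition on $2$-discs cannot be omitted. Let $A\subset\IR^n$ be a Cantor set whose complement is not simply connected \cite{Blank}. The union of $A$ with the images of a dense sequence of PL maps $\II^k\to\IR^n$ has dimension $k$. So it lies in a $k$-dimensional $G_\delta$-set $X$, which is $k$-dense. Take a disc in $X$ whose boundary is essential in $\IR^n\setminus A$. All close approximations of this disc meet the compact set $A\subset X$. So no infinite sequence of them is locally finite.
\end{remark}

\section{A fake N\"obeling space of codimension two}\label{s:fake}

In this section we prove Theorem~\ref{main3}, so $n\ge4$, $k=n-2$ and $q=1$. The complement of $X$ will be a union of graphs whose edges are replaced by acyclic curves. Acyclicity gives the bound on $\dim X$, but no essential loop will be able to escape to these curves.

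We begin with a variant of the Case--Chamberlin curve \cite{CC}. Let $Y_j$, $j\ge0$, be a wedge of two circles $x,y$, each of length $6^j$. Define $Y_{j+1}\to Y_j$, preserving length, by
$$x\mapsto xyx^{-2}y^{-1}x,\qquad y\mapsto yxy^{-2}x^{-1}y.$$
This map is locally injective and induces zero on $H^1$. It sends the vertex to the vertex, and the point at $3/7$ of the circle $x$ to the point at $3/7$ of the circle $x$. Call these points $a$ and $b$, both in each $Y_j$ and in the inverse limit $Y$. Then $Y$ is a one-dimensional continuum, acyclic in \v Cech cohomology. The distance from $a$ to $b$ in $Y_j$ tends to infinity with $j$.

\begin{lemma}\label{l:E}
There is an acyclic one-dimensional continuum $E$ such that for any disjoint closed sets $A,B\subset E$ some map $E\to Y$ sends $A$ to $a$ and $B$ to $b$.
\end{lemma}

\begin{proof}
Put $E_0=\II$. Suppose we are given an acyclic one-dimensional continuum $E_i$ and disjoint closed sets $A,B\subset E_i$. Write $E_i=E^-\cup E^+$, where $E^\pm$ are closed, $Z=E^-\cap E^+$ has dimension $\le0$, $A\cap E^+=\emptyset$ and $B\cap E^-=\emptyset$. Put
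$$E_{i+1}=(E^-\times\{a\})\cup(Z\times Y)\cup(E^+\times\{b\})\subset E_i\times Y.$$
This compactum is one-dimensional. The fibers of its projection to $E_i$ are points or copies of $Y$, so it is acyclic by the Vietoris--Begle theorem. Its projection to $Y$ sends the preimages of $A$ and $B$ to $a$ and $b$.

Each $E_i$ has a countable family of pairs of disjoint closed sets such that every pair of disjoint closed sets is contained in one of them. Arrange the construction so that the preimage of each such pair is treated at some step. Then $E=\varprojlim E_i$ is as required, because disjoint closed subsets of $E$ have disjoint projections in some $E_i$.
\end{proof}

We define open sets $\IR^n=U_0\supset U_1\supset\cdots$ as follows. Take a fine triangulation of $U_i$ and let $L_i$ be its $1$-skeleton. Surround each edge $e$ by a thin $n$-dimensional double cone $B_e$ with axis $e$, so that different cones meet only in common vertices. Let $E_e\subset B_e$ be a copy of $E$ with $E_e\cap\partial B_e=\partial e$. Since $1+k<n$, a generic such embedding misses a dense sequence of singular PL $k$-cells. So we may assume that $E_e$ is a $Z_k$-set. Put
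$$U_{i+1}=U_i\setminus\textstyle\bigcup_eE_e,\qquad X=\bigcap_iU_i.$$
Then $X$ is a $k$-dense $G_\delta$-set, and $F=\IR^n\setminus X$ is a countable union of copies of $E$.

\begin{claim}
If the triangulations are fine enough, then $\dim X=k$ and $X$ has the locally finite $1$-discs property.
\end{claim}

\begin{proof}
The manifold $B_e\setminus E_e$ has boundary $\partial B_e\setminus\partial e\simeq S^{n-2}$. By Lefschetz duality, its homology groups relative to the boundary are isomorphic to the groups $\check H^*(B_e,E_e)$, which vanish. By obstruction theory, it retracts onto its boundary. These retractions give a map $U_{i+1}\to U_i\setminus L_i$. Follow it by the standard retraction onto the dual $k$-skeleton.

The preimages of the open vertex stars form an open cover $\V_i$ of $U_{i+1}$ of multiplicity at most $k+1$. If the triangulation of $U_i$ is fine enough, then $\V_i$ has mesh less than $2^{-i}$ and refines $\V_{i-1}$. A metric space with such a sequence of covers has dimension at most $k$ \cite[7.3.1]{En}. Thus $\dim X\le k$. Also $\dim X\ge n-1-\dim F=k$.

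Let $\U$ be an open cover of an open set $U\supset X$. Take a fine triangulation of $U$ and choose a point of $F$ near each vertex. As $\dim X\le n-2$, Mazurkiewicz's theorem \cite[\S1.8]{En2} says that any two points of $F$ in a connected open set are joined there by a continuum in $F$. So we can replace each edge by a nearby continuum in $F$ joining the chosen points. The union $C$ of these continua is closed in $U$ and misses $X$. Every path in $X$ is close to an edge path, and hence is $\U$-near to paths in $X$ lying arbitrarily close to $C$. Given a sequence of paths, move the $i$-th one into $O_{1/i}(C)$ in this way. The new family is locally finite in $X$.
\end{proof}

It remains to show that $X$ is not homeomorphic to $N^n_k$. Suppose that it is. Then $X$ has the $1$-escape property. Apply Proposition~\ref{p:esc}(3) to a round circle. We get an escape $w:S^1\times[0,\infty)\to\IR^n$ in a tubular neighborhood of that circle. Its limit set $S\subset F$ has dimension at most $1$.

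Let $g:S\to\Gamma$ be a map to a finite connected graph. Extend $g$ over a neighborhood of $S$, and let $\omega(g)$ be the free homotopy class of the loop $gw_t$ for large $t$. (This is a loop version of the generalized paths of \cite{KM}.) The class $\omega(g)$ depends only on the homotopy class of $g$, and
\begin{equation}\label{eq:nat}
\omega(ug)=u_*\omega(g)
\end{equation}
for every map $u$ of graphs. Moreover, $\omega(g)$ is non-trivial when $g$ is the projection onto the round circle.

Call a closed set $S'\subset S$ a {\em carrier} if $\omega(g)=\omega(g')$ whenever $g|S'=g'|S'$. By the homotopy extension theorem, this equality then holds also when $g|S'$ and $g'|S'$ are homotopic.

\begin{claim}
There is a smallest carrier, and it is non-empty.
\end{claim}

\begin{proof}
As $\dim S\le1$, every map from a closed subset of $S$ to a connected graph extends over $S$. Let $S_1,S_2$ be carriers and let $g=g'$ on $S_1\cap S_2$. Some map $g''$ equals $g$ on $S_1$ and $g'$ on $S_2$. Then $\omega(g)=\omega(g'')=\omega(g')$, so $S_1\cap S_2$ is a carrier.

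Let $S_0$ be the intersection of all carriers. Two maps that agree on $S_0$ are homotopic on a neighborhood of $S_0$, and by compactness this neighborhood contains a carrier. So $S_0$ is a carrier. It is non-empty because $\omega$ is trivial on constant maps but not on all maps.
\end{proof}

We may now regard $\omega$ as defined on maps from $S_0$ to graphs. It is still homotopy invariant and satisfies (\ref{eq:nat}). By the Baire theorem, some non-empty relatively open set $V\subset S_0$ lies in a single copy of $E$. As $S_0\setminus V$ is not a carrier, there are maps $g,g':S_0\to\Gamma'$ that agree off $V$ and have $\omega(g)\ne\omega(g')$.

Triangulate $\Gamma'\times\Gamma'$ so that the diagonal is a subcomplex, and let $\Gamma$ be the $1$-skeleton. Deform $(g,g')$ to a map $\kappa:S_0\to\Gamma$ that sends $S_0\setminus V$ into the diagonal. The two projections of $\omega(\kappa)$ to $\Gamma'$ are different. So the locally injective loop representing $\omega(\kappa)$ traverses an edge $e$ outside the diagonal. Let $J$ be a closed arc in the interior of $e$. Then $\kappa^{-1}(J)\subset V$.

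By Lemma~\ref{l:E}, there is a map $\kappa^{-1}(J)\to Y$ sending the preimages of the two ends of $J$ to $a$ and $b$. Let $\Gamma_j$ be the graph obtained from $\Gamma$ by replacing $J$ with $Y_j$, glued at $a$ and $b$. We get maps $\kappa_j:S_0\to\Gamma_j$ compatible with the natural maps $\Gamma_{j+1}\to\Gamma_j$. The latter are locally injective and preserve length. Let $\pi_j:\Gamma_j\to\Gamma$ be the identity off $Y_j$ and send $Y_j$ into $J$. Then $\pi_j\kappa_j$ is homotopic to $\kappa$.

By (\ref{eq:nat}), the classes $\omega(\kappa_j)$ are non-trivial, and their locally injective representatives $\gamma_j$ all have the same length. For large $j$ this length is less than the distance from $a$ to $b$ in $Y_j$. Then $\gamma_j$ never crosses $Y_j$ between $a$ and $b$. Hence $\pi_j\gamma_j$ is homotopic to a loop missing the interior of $J$. But $\pi_j\gamma_j$ represents $\omega(\kappa)$, whose locally injective representative traverses $e$. This contradiction proves Theorem~\ref{main3}.

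\end{document}
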